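\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{examp}{Example}
\newcommand{\pfbox}{\hfill\qed}
\newcommand{\Heading}[1]{\paragraph{\bf #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\overline{\Z}}
\newcommand{\RR}{\overline{\R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\SUM}{\operatorname{sum}}
\newcommand{\Peak}{\operatorname{Peak}}
\newcommand{\Total}{\operatorname{Total}}
\newcommand{\Backlog}{\operatorname{Backlog}}
\newcommand{\Ratio}{\operatorname{Ratio}}
\newcommand{\Val}{\operatorname{Val}}

\begin{document}

\title{The Complexity of\\ Resource Automaton Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Mean-Payoff, Energy, Total-Payoff and Ratios in One Decidable Class}
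\institute{}
\maketitle

\begin{abstract}
A class of quantitative languages is robust if it is closed under $\max$, $\min$, $\SUM$ and numerical complement. Mean-payoff automaton expressions form such a class, and Velner proved that their decision problems are PSPACE-complete. These expressions, however, measure only long-run averages per step. They cannot describe the energy or the buffer space that a behavior needs, its longest response time, or its cost per completed task.

We show that these measures fit into one robust and decidable class. \emph{Resource expressions} combine deterministic mean-payoff, energy, total-payoff, backlog and capped ratio automata by the four operations. We prove that their emptiness, universality, inclusion and equivalence problems are Ackermann-complete, and that the distance between two expressions is infinite or algebraic and can be computed. The results also hold over the weakly fair behaviors of a Petri net. They rest on a theorem of independent interest: the long-run ratios of the fair runs of a vector addition system with states form a computable semialgebraic set. Expressions over ratio automata alone are PSPACE-complete even without caps, whereas uncapped ratios together with energy are undecidable.
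\end{abstract}

\section{Introduction}
A quantitative language assigns a number to every behavior of a reactive system~\cite{CDH10}. For such languages to play the role that $\omega$-regular languages play in Boolean verification, we need a class of them with two properties. It should be \emph{robust}, that is, closed under $\max$, $\min$, $\SUM$ and numerical complement, so that specifications can be built from parts. It should also be \emph{decidable}, so that one can check whether $L_1(w)\le L_2(w)$ holds for every word $w$.

Chatterjee, Doyen, Edelsbrunner, Henzinger and Rannou~\cite{CDEHR10} obtained such a class by closing deterministic mean-payoff automata under the four operations, and Velner~\cite{Vel12} showed that its decision problems are PSPACE-complete. A mean-payoff expression is a bounded function, and it ignores the cost of any finite part of a run. Many requirements on resources are of a different nature. The initial energy that a run needs, the size of a buffer and the longest waiting time are unbounded, and a single burst may determine them. Other requirements, such as energy per delivered packet, are long-run averages whose denominator is not time.

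Only limited combinations of these measures are known to be decidable. Boolean and temporal combinations of mean-payoff conditions were treated in~\cite{ADMW09,BCHK14}, ratio objectives in~\cite{BGHJ09}, and the conjunction of one energy condition with one mean-payoff condition in~\cite{BHRR19}. There are robust classes for discounted sums with an integral factor~\cite{BH14} and for sums over finite words~\cite{FMR17}. On the negative side, temporal logic with assertions on accumulated sums is undecidable~\cite{BCHK14}, and so are games with several total-payoff objectives~\cite{CDRR15} or with Boolean combinations of mean-payoff objectives~\cite{Vel15}. We know of no earlier robust and decidable class that contains the mean-payoff automata together with the energy or the total-payoff automata.

In this work we give such a class, which we call \emph{resource expressions}. First, we prove that its classical decision problems are Ackermann-complete and that distances are computable. Second, we allow the words to range over the behaviors of an infinite-state system, namely a vector addition system with states (VASS) under fairness conditions. Third, we examine the borders of the class. The PSPACE bound of~\cite{Vel12} extends from mean-payoff automata to arbitrary ratio automata, and each of three small extensions of resource expressions is undecidable.

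Since the class is closed under complement, an expression can fix the exact value of an atom. For a total-payoff automaton this means that a counter stays nonnegative and returns to zero infinitely often. Jan\v{c}ar~\cite{Jan90} proved that the existence of such runs is decidable, and thereby solved the weak fairness problem for Petri nets. Our main tool is a quantitative version of his theorem, which determines all the long-run ratios that these runs can have. The cycles of a finite product automaton, on which~\cite{CDEHR10,Vel12} rely, do not suffice for this. We replace them by finitely many graphs, called frames, which record the small counters exactly and treat the other counters by linear constraints.

The proof uses several known ideas. Lemma~\ref{lem:rackoff} is a variant of Rackoff's argument~\cite{Rac78}. Strongly connected graphs over the small counters, together with the lattice of their cycles, were used by Leroux to study mutual reachability~\cite{Ler22}. Turning positive flows into walks is a standard step in reachability algorithms~\cite{Kos82}. Satisfying several limit conditions in turn, in phases of growing length, is as in~\cite{CDEHR10,Vel12}. What we add is the description of the values of a frame, and the proof that finitely many frames give exactly the values of all fair runs.

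Section~\ref{sec:defs} defines resource expressions. Section~\ref{sec:vass} computes the values of the fair runs of a VASS. Section~\ref{sec:main} derives the complexity of the decision problems, and Section~\ref{sec:border} treats ratio expressions and the undecidable extensions. Proofs that do not appear in the text are given in full in the appendix.

\section{Resource Automaton Expressions}\label{sec:defs}
In this section we define the class and state the known results that we use.

\Heading{Quantitative languages.}
Let $\RR=\R\cup\{\pm\infty\}$ and $\ZZ=\Z\cup\{\pm\infty\}$. A \emph{quantitative language} over a finite alphabet $\Sigma$ is a function $L:\Sigma^\omega\to\RR$. The operations $\max$, $\min$, $\SUM$ and the complement $-L$ are pointwise, with the convention $(+\infty)+(-\infty)=0$. Thus $x\le y$ iff $y-x\ge0$, for all $x,y\in\RR$.

\Heading{Weighted automata.}
A \emph{weighted automaton} $A$ is a complete deterministic finite automaton with a weight on every transition. Reading an infinite word $w$, it produces a sequence of weights $x_1x_2\dots$. Numbers are encoded in binary.

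\Heading{Level atoms.}
For integer weights let $s_n=x_1+\dots+x_n$, with $s_0=0$. Let $y_0=0$ and $y_n=\max(0,y_{n-1}+x_n)$. We define
\[
\Peak(A)(w)=\sup_{n\ge0}s_n,\qquad \Total(A)(w)=\limsup_{n\to\infty}s_n,
\]
\[
\Backlog(A)(w)=\sup_{n\ge0}y_n .
\]
If the weights stand for consumption, then $\Peak$ is the initial energy that the word needs. $\Total$ is the total payoff. $\Backlog$ is the largest content of a buffer; equivalently, it is the supremum of the sums of the finite factors of $x_1x_2\dots$, including the empty one. For $\Backlog$ we also allow the weight $-\infty$, which empties the buffer. We call these three kinds of languages \emph{level atoms}.

\Heading{Ratio atoms.}
For weights $x_n=(a_n,b_n)\in\Z\times\N$ we define
\[
\Ratio(A)(w)=\liminf_{n\to\infty}\frac{a_1+\dots+a_n}{b_1+\dots+b_n}
\]
if $\sum_n b_n=\infty$, and $\Ratio(A)(w)=0$ otherwise. For $C\in\N$, the \emph{capped} ratio is $\Ratio_C(A)=\max(-C,\min(C,\Ratio(A)))$. The cap has no effect if $|a|\le Cb$ on every transition.

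\Heading{Expressions.}
A \emph{resource expression} is generated by the grammar
\begin{align*}
E::={}&\Peak(A)\mid\Total(A)\mid\Backlog(A)\mid\Ratio_C(A)\mid{}\\
&{-E}\mid\max(E,E)\mid\min(E,E)\mid\SUM(E,E).
\end{align*}
A \emph{ratio expression} is built by the same four operations from uncapped atoms $\Ratio(A)$ only. We identify an expression with its language. Both classes are robust by definition.

By negating the weights and then the atom we obtain $\inf s_n$, $\liminf s_n$ and the upper limit of a ratio. A mean-payoff automaton with rational weights is a ratio atom with a constant denominator, so both classes contain the mean-payoff expressions of~\cite{CDEHR10}. Rational weights in level atoms can be removed by scaling the whole expression. With weight $(1,1)$ on the accepting transitions and $(0,0)$ on the others, a ratio atom is the indicator of a deterministic B\"uchi language. Hence the indicator of every $\omega$-regular language is an expression.

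\begin{examp}
Give weight $1$ to every step in which a request is waiting, weight $-\infty$ to every grant, and weight $0$ to the other steps. Then $\Backlog$ is the longest response time. Thus an inclusion between resource expressions can state that, on every behavior, the longest response time of one client is at most twice that of another client plus the largest content of a shared buffer.
\end{examp}

\begin{examp}\label{ex:open}
Let $\Sigma=\{p,c\}$. Let $A$ give weight $1$ to $p$ and $-1$ to $c$, let $A'$ have the opposite weights, and let $F$ be the lower long-run frequency of changes of letter. If $\Peak(A)+\Peak(A')=n<\infty$, then $F\ge1/n$, with equality on $(p^nc^n)^\omega$. So, on the words with finite peaks, $F$ has infimum $0$ but never equals $0$. Optimal values may also be irrational: the minimum of the two ratio atoms $\#p/\#c$ and $2\#c/\#p$ has supremum $\sqrt2$. Neither phenomenon occurs for mean-payoff expressions~\cite{Vel12}.
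\end{examp}

\Heading{Decision problems and distance.}
For a rational $\nu$, \emph{emptiness} asks whether some word has $E(w)\ge\nu$, and \emph{universality} asks whether all words do. \emph{Inclusion} and \emph{equivalence} ask whether $E_1\le E_2$, respectively $E_1=E_2$, on all words. The \emph{distance} is $\sup_w|E_1(w)-E_2(w)|$.

\Heading{Vector addition systems.}
A \emph{VASS} with $d$ counters is a finite directed multigraph with an initial state, in which every transition $t$ has an \emph{effect} $\Delta(t)\in\Z^d$. A \emph{configuration} consists of a state and a vector in $\N^d$. In the initial configuration all counters are $0$. A \emph{run} follows a path and adds the effects to the counters, which must stay nonnegative. A transition may read a letter or be silent. Given a final configuration, the \emph{language} of the VASS is the set of finite words read by the runs from the initial to the final configuration.

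\Heading{Definable sets.}
A set of real vectors is \emph{semialgebraic} if it is first-order definable in $(\R,+,\cdot,<)$ with rational constants. We identify $\RR$ with $[-1,1]$ through the increasing bijection $x\mapsto x/(1+|x|)$, so the notion applies to subsets of $\RR^k$. A subset of $\ZZ^m$ is \emph{Presburger} if, for every choice of the infinite coordinates and their signs, the remaining coordinates form a set definable in $(\Z,+,<)$ with integer constants. A function is semialgebraic or Presburger if its graph is.

\Heading{Known results.}
We use the following facts.
\begin{enumerate}
\item[(K1)] Reachability between two configurations of a VASS is Ackermann-complete \cite{LS19,CO21,Ler21}. The class Ackermann is closed under complement and under primitive recursive reductions~\cite{Sch16}.
\item[(K2)] It is decidable whether the language of a VASS is finite~\cite{HJ94}; see also~\cite{CHZ18}.
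\item[(K3)] Quantifier elimination over the reals takes elementary time, and sentences with a fixed number of quantifier blocks are decidable in PSPACE~\cite{Ren92}. A Presburger formula can be converted, in primitive recursive time, to a finite union of sets of the form $v_0+\N v_1+\dots+\N v_l$~\cite{GS66,Haa18}.
\end{enumerate}
We say that a problem \emph{reduces to reachability} if an instance can be transformed, in primitive recursive time, into a finite disjunction of VASS reachability instances. Such a disjunction can be merged into one instance, so the problem is in Ackermann.

\section{Computing the Values of the Fair Runs of a VASS}\label{sec:vass}
In this section $\V$ is a VASS with $d$ counters and two additional components. The first consists of $k$ \emph{ratios}: every transition $t$ has weights $a_i(t)\in\Z$ and $b_i(t)\in\N$ for $i=1,\dots,k$. The second is a nonempty finite set of \emph{goals}. A goal is a pair $(F,Z)$ of a set of transitions and a set of counters. A step \emph{meets} it if the step uses a transition of $F$ and ends with all the counters of $Z$ equal to $0$. We let $W\ge1$ bound the absolute values of the entries of all effects.

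We extend $\Delta$, $a_i$ and $b_i$ linearly to paths, and to nonnegative real combinations $f$ of transitions. If $b_i(f)>0$ we write
\[
\rho_i(f)=\frac{a_i(f)}{b_i(f)+|a_i(f)|},
\]
which is the point of $[-1,1]$ that represents $a_i(f)/b_i(f)$. The function $\rho_i$ is continuous and invariant under positive scaling. If $b_i(f),b_i(f')>0$, then
\begin{align}
\rho_i(f+f')&\ge\min(\rho_i(f),\rho_i(f')),\label{eq:mediant}\\
|\rho_i(f)-\rho_i(f')|&\le\frac{2|a_i(f)-a_i(f')|+|b_i(f)-b_i(f')|}{b_i(f)}.\label{eq:lip}
\end{align}
The first is the mediant inequality. The second follows from $\frac aD-\frac{a'}{D'}=\frac{a-a'}{D}+\frac{a'}{D'}\cdot\frac{D'-D}{D}$, where $D=b+|a|$ and $D'=b'+|a'|$.

An infinite run from the initial configuration is \emph{fair} if it meets every goal infinitely often and every $b_i$ tends to infinity along it. Its \emph{value} is the vector $r\in[-1,1]^k$ in which $r_i$ is the lower limit of $\rho_i$ on the prefixes of the run. We denote the set of values of the fair runs by $\Val(\V)$.

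We compute $\Val(\V)$ in four steps. We first define frames, their values and their witnesses. We then show that every fair run yields a frame of bounded height with a witness, and conversely that a frame with a witness yields fair runs. The last subsection combines the two directions.

\subsection{Frames, their values and their witnesses}
For a set $J$ of counters, let $\V[J]$ be the graph of the configurations of $\V$ when only the counters in $J$ are kept. Its vertices are the pairs of a state and a vector in $\N^J$. An edge is an application of a transition, and it inherits the full effect and the weights of that transition. Every run of $\V$ projects to a path of $\V[J]$.

\Heading{Frames.}
Let $G$ be a finite strongly connected subgraph of $\V[J]$ with at least one edge. We call the counters outside $J$ \emph{free}. A \emph{tour} is a closed walk that uses every edge of $G$ and has a nonnegative effect on all counters. We call $G$ (together with $J$) a \emph{frame} if, for every goal $(F,Z)$, some tour has effect $0$ on $Z$. The frame has \emph{height at most $H$} if all the counter values in its vertices are smaller than $H$. There are finitely many such frames for every $H$.

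A \emph{circulation} is a nonnegative real vector, indexed by the edges of $G$, whose inflow equals its outflow at every vertex. We identify a closed walk with its vector of edge counts when the order does not matter. By Euler's theorem, an integer circulation with a nonempty strongly connected support is a closed walk, which may start at any vertex of the support. In particular, tours with given linear constraints on their effect can be found by linear programming.

A counter is \emph{pumpable} if some tour has a positive effect on it. A circulation is \emph{neutral} if its effect is $0$ on every counter that is not pumpable. Note that every tour is neutral.

\Heading{The values of a frame.}
For a real $M\ge1$, a circulation is \emph{$M$-regular} if it is neutral, its support is nonempty and strongly connected, and its nonzero entries lie in $[1,M]$. Let $K_M(G)$ be the set of nonnegative linear combinations of $M$-regular circulations.

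A \emph{task} is either a goal or an index $i\in\{1,\dots,k\}$. Given $r\in[-1,1]^k$ and $\epsilon>0$, a circulation $f$ \emph{serves} a task if
\begin{itemize}
\item $\Delta(f)\ge0$, and $b_j(f)>0$ and $\rho_j(f)>r_j-\epsilon$ for all $j$;
\item when the task is a goal $(F,Z)$, the effect $\Delta(f)$ is $0$ on $Z$; and
\item when the task is an index $i$, also $\rho_i(f)<r_i+\epsilon$.
\end{itemize}
Let $\Val_M(G)$ be the set of all $r$ such that, for every $\epsilon>0$, every task is served by some $f\in K_M(G)$. This set grows with $M$, and we put $\Val(G)=\bigcup_M\Val_M(G)$.

The order of the quantifiers matters: $M$ is chosen before $\epsilon$. This accounts for Example~\ref{ex:open}, where a counter may be as large as we like but must stay bounded along each run.

\begin{lem}\label{lem:val}
The set $\Val(G)$ is semialgebraic. In primitive recursive time one can compute a formula for it, decide whether it intersects a given semialgebraic set $R$, and if so compute an integer $M$ with $\Val_M(G)\cap R\ne\emptyset$.
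\end{lem}
\begin{proof}
We have $f\in K_M(G)$ iff $f=\sum_Uf_U$, where $U$ ranges over the nonempty strongly connected sets of edges, $f_U$ is a neutral circulation that vanishes outside $U$, and for some $\lambda_U\ge0$ we have $\lambda_U\le f_U(e)\le M\lambda_U$ for all $e\in U$. Hence $r\in\Val_M(G)$ is a first-order property of $(r,M)$, and (K3) applies. If the set of $M$ with $\Val_M(G)\cap R\neq\emptyset$ is nonempty, then it is a ray. It contains every integer $M\ge1$ that exceeds the roots of the nonzero polynomials in its quantifier-free definition.\pfbox
\end{proof}

\Heading{Witnesses.}
A \emph{$G$-run} is a run whose projection is a path of $G$. A configuration is \emph{$N$-high} if it projects to a vertex of $G$ and all its free counters are at least $N$.

Let $\Lambda\subseteq\Z^d$ be the group generated by the effects of the simple cycles of $G$. It contains the effect of every closed walk. Two paths with the same endpoints therefore have the same effect modulo $\Lambda$, as one sees by appending a return path. For every vertex $v$ let $\delta_v$ be the effect of a path to $v$ from a fixed root. A configuration that has counter vector $x$ and projects to $v$ has the \emph{class} $x-\delta_v+\Lambda$. The class is constant along a $G$-run.

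An \emph{$N$-witness} for $G$ consists of
\begin{itemize}
\item a run from the initial configuration to an $N$-high configuration $y$; and
\item for every goal, a finite $G$-run that meets the goal, lies in the class of $y$, and starts and ends in $N$-high configurations.
\end{itemize}
An $N$-witness is also an $N'$-witness for every $N'\le N$. A witness is a fixed number of finite runs with linear conditions on their endpoints, and this gives the next lemma.

\begin{lem}\label{lem:witness}
From $\V$ and $G$ one can compute, in primitive recursive time, a VASS over a single letter $\sigma$ whose language is $\{\sigma^N\mid G\text{ has an $N$-witness}\}$.
\end{lem}

\subsection{From fair runs to frames}
In this subsection we show that frames of bounded height account for all fair runs. The first lemma says that counters which become large one at a time can be made large together.

\begin{lem}\label{lem:rackoff}
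From a frame $G$ and a number $N$ one can compute, in primitive recursive time, a number $B(G,N)$ with the following property. Suppose that every free counter is at least $B(G,N)$ somewhere on a finite $G$-run from $y$ to $y'$. Then there is a $G$-run from $y$ to an $N$-high configuration, and a $G$-run from an $N$-high configuration to $y'$.
\end{lem}

Let $g$ be any function from frames to $\N$. We define $H_0=1$ and
\[
H_{j+1}=\max\bigl(\{H_j\}\cup\{B(G,g(G))\mid G\text{ is a frame of height at most }H_j\}\bigr).
\]

\begin{lem}\label{lem:complete}
For every fair run with value $r$ there is a frame $G$ of height at most $H_d$ such that $r\in\Val(G)$ and $G$ has a $g(G)$-witness. The edges of $G$ are those that the projection of the run takes infinitely often.
\end{lem}
\begin{proof}
Every counter has an upper limit in $\N\cup\{\infty\}$ along the run. The $d+1$ intervals $[H_j,H_{j+1})$, for $0\le j\le d$, are disjoint, so one of them contains none of these limits. Fix such a $j$. Let $J$ be the set of counters whose upper limit is below $H_j$, and let $J^*\supseteq J$ be the set of all bounded counters. Let $G$ and $G^*$ consist of the edges of $\V[J]$ and $\V[J^*]$ that are taken infinitely often. Both graphs are finite and strongly connected, the counter values in $G$ are below $H_j$, and $G^*$ projects onto $G$. From some position $n_0$ on, the run uses only edges of $G^*$. We write $\pi[n,m]$ for its segment between positions $n$ and $m$.

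We use the following observation three times.
\begin{quote}
$(*)$ Every infinite set $I$ of positions contains some $n\ge n_0$ such that, for infinitely many $m\in I$, the segment $\pi[n,m]$ is a closed walk in $G^*$ and a tour of $G$.
\end{quote}
Indeed, by Dickson's lemma $I$ has an infinite subset beyond $n_0$ on which the vertex of $G^*$ is constant and all counters are nondecreasing. Let $n$ be its least element. Every sufficiently long segment from $n$ uses all the edges of $G$.

First, apply $(*)$ to the positions that follow the steps meeting a goal $(F,Z)$. The resulting tours have effect $0$ on $Z$, so $G$ is a frame.

Second, apply $(*)$ to positions along which a given unbounded counter strictly increases. This shows that every unbounded counter is pumpable. A simple cycle of $G^*$ has effect $0$ on $J^*$, so it projects to a neutral closed walk of $G$. This walk is $M$-regular, where $M$ is the number of vertices of $G^*$. A closed walk of $G^*$ is a sum of simple cycles, and hence all the tours given by $(*)$ belong to $K_M(G)$.

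Third, fix a task. For a goal choose $I$ as in the first step. For an index $i$ choose $I$ so that $\rho_i(\pi[0,m])$ tends to $r_i$ along $I$. Let $n$ be given by $(*)$. Every $b_l$ diverges, so by~\eqref{eq:lip} the difference $\rho_l(\pi[n,m])-\rho_l(\pi[0,m])$ tends to $0$ for every $l$. Thus, for every $\epsilon>0$, the tour $\pi[n,m]$ serves the task for a suitable large $m$. Hence $r\in\Val_M(G)$.

It remains to find the witness. Every free counter is infinitely often at least $H_{j+1}\ge B(G,g(G))$. For each goal, take a step that meets it and is so late that every free counter has reached $H_{j+1}$ between position $n_0$ and this step. Every free counter reaches $H_{j+1}$ after the step as well. By Lemma~\ref{lem:rackoff}, the step extends in both directions to a $G$-run with $g(G)$-high endpoints. All these runs lie in the class of the configuration at position $n_0$. The last configuration of any one of them is reachable from the initial configuration, and we take it as $y$.\pfbox
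\end{proof}

\subsection{From frames to fair runs}
In this subsection we fix a frame $G$ and an integer $M\ge1$. We show that one sufficiently high witness yields all the values in $\Val_M(G)$.

The $M$-regular circulations with a given support form a rational polytope. By scaling the vertices of these polytopes to integer vectors, we get a finite set $X$ of neutral closed walks that generates the cone $K_M(G)$. For every goal $\gamma=(F,Z)$ we fix a tour $h_\gamma$ with effect $0$ on $Z$. By concatenating tours we also fix a tour $h$ whose effect is at least $1$ on every pumpable counter. Let $\ell$ bound the lengths of all these walks, and let $\mu$ be the number of simple cycles of $G$. Note that $G$ has at most $\ell$ vertices. We put
\[
N=N(G,M)=(\mu+4)\ell W .
\]
This number is computable in primitive recursive time.

The next lemma lets us move between any two high configurations of one class, however far apart they are. The price is a surplus, and we can keep the surplus away from the counters of any chosen goal.

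\begin{lem}\label{lem:connect}
Let $y$ and $y'$ be $N$-high configurations in the same class, and let $\gamma$ be a goal. Then there is a $G$-run from $y$ to $y'+m\Delta(h_\gamma)$ for some $m\in\N$.
\end{lem}
\begin{proof}
Follow a path of length at most $\ell$ from $y$ to the vertex of $y'$. We arrive with a counter vector $x$ whose free entries are at least $N-\ell W$. Let $x'$ be the counter vector of $y'$. The classes agree, so $x'-x=\sum_\kappa n_\kappa\Delta(\kappa)$, where $\kappa$ ranges over the simple cycles and $n_\kappa\in\Z$.

For $n_\kappa\ne0$, the integer circulation $2h_\gamma+\operatorname{sign}(n_\kappa)\kappa$ is positive on every edge. It is therefore a closed walk $\zeta_\kappa$ at the current vertex, of length at most $3\ell$. Schedule $|n_\kappa|$ copies of $\zeta_\kappa$ at the times $1/|n_\kappa|,2/|n_\kappa|,\dots,1$. Execute all the scheduled walks in the order of their times, breaking ties arbitrarily.

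After a walk with time $t$ (or at the start, with $t=0$), the number of executed copies of $\zeta_\kappa$ differs from $t|n_\kappa|$ by at most $1$. Since $\Delta(h_\gamma)\ge0$, each free counter $c$ is then at least
\[
(1-t)x_c+tx'_c-\mu\ell W\;\ge\;N-(\mu+1)\ell W\;=\;3\ell W .
\]
So the next walk can be executed. The final counter vector is $x'+m\Delta(h_\gamma)$, where $m=2\sum_\kappa|n_\kappa|$.\pfbox
\end{proof}

\begin{lem}\label{lem:sound}
If $G$ has an $N(G,M)$-witness, then every $r\in\Val_M(G)$ is the value of a fair run that is eventually a $G$-run.
\end{lem}
\begin{proof}
Informally, the run attends to the tasks in turn. For each task it repeats a suitable tour so many times that the next visit to a goal hardly changes the ratios.

\emph{The tours.} Let $\tau_1,\tau_2,\dots$ list the tasks cyclically. For every $n$, some $f=\sum_{\kappa\in X}\lambda_\kappa\kappa$ with $\lambda\ge0$ serves $\tau_n$ for $\epsilon=1/n$. The conditions on $\lambda$ define a relatively open subset of a rational polyhedral cone, and they are invariant under scaling. So we may take $\lambda$ integral. Start with the tour $h_{\tau_n}$ if $\tau_n$ is a goal, and with $h$ otherwise. For every $\kappa\in X$, insert $m\lambda_\kappa$ consecutive copies of $\kappa$ at a position of this tour where it visits the first vertex of $\kappa$. For large $m$ the result is a tour $\theta_n$ that serves $\tau_n$ for $\epsilon=1/n$, by~\eqref{eq:lip}. We can make $\theta_n$ start at any vertex, without changing its edge counts, by rotating the tour before the insertions.

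A prefix of $\theta_n$ consists of a prefix of the original tour, complete walks from $X$, and at most one incomplete such walk. The walks of $X$ are neutral, so the prefix lowers a counter that is not pumpable by at most $2\ell W\le N$. It lowers any counter by at most $e_n=W|\theta_n|$. Hence, from any $N$-high configuration, we can execute $h^{e_n}$ and then any number of copies of $\theta_n$.

\emph{The run.} We begin with the run of the witness to $y_1=y$. Stage $n$ starts in an $N$-high configuration $y_n$ in the class of $y$, and it follows a path
\[
h^{e_n}\;\theta_n^{m_n}\;\eta_n .
\]
We choose $\eta_n$ first and $m_n$ afterwards.

If $\tau_n$ is an index, then $\eta_n$ is empty. Suppose that $\tau_n$ is a goal $\gamma=(F,Z)$, and let $z$ be the first configuration of the run for $\gamma$ in the witness. Lemma~\ref{lem:connect} gives a $G$-run from $y_n+e_n\Delta(h)$ to some $z+m\Delta(h_\gamma)$. Let $\eta_n$ be its path, followed by the path of the witness for $\gamma$. The vectors $\Delta(h_\gamma)$ and $\Delta(\theta_n)$ are nonnegative and vanish on $Z$. Therefore, \emph{whatever $m_n$ is}, the path $\eta_n$ can be executed after $h^{e_n}\theta_n^{m_n}$, and it meets $\gamma$. In both cases the stage ends in an $N$-high configuration $y_{n+1}$ in the class of $y$.

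Let $p_n$ be the path taken before the block $\theta_n^{m_n}$. We choose $m_n\ge1$ so large that, for every path $q$ of length at most $|\eta_n|+e_{n+1}|h|+|\theta_{n+1}|$,
\begin{equation}\label{eq:stage}
\rho_j(p_n+m_n\theta_n+q)>r_j-1/n\quad\text{for all }j,
\end{equation}
and moreover $\rho_i(p_n+m_n\theta_n)<r_i+1/n$ if $\tau_n$ is the index $i$. This is possible by~\eqref{eq:lip}, because $\theta_n$ satisfies these strict inequalities, and neither $p_n$ nor the bound on $|q|$ depends on $m_n$.

\emph{The value.} The run meets every goal infinitely often, and $b_j(\theta_n)\ge1$ for all $j$ and $n$. So it is fair. Consider a prefix that ends between the end of $\theta_n^{m_n}$ and the end of $\theta_{n+1}^{m_{n+1}}$. Its transition counts have the form $(p_n+m_n\theta_n+q)+l\,\theta_{n+1}$, where $l\ge0$ and $q$ is a prefix of $\eta_nh^{e_{n+1}}\theta_{n+1}$. By~\eqref{eq:stage} and~\eqref{eq:mediant}, its $\rho_j$ exceeds $r_j-1/n$ for all $j$. Thus the value of the run is at least $r$. The stages with $\tau_n=i$ show that its $i$-th entry is at most $r_i$.\pfbox
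\end{proof}

\subsection{Algorithms for the set of values}
Lemma~\ref{lem:complete} holds for every function $g$, and two choices of $g$ give the two parts of the next theorem. For $k=0$, the decidability in part~(i) is essentially Jan\v{c}ar's theorem~\cite{Jan90}.

\begin{thm}\label{thm:vass}
(i)~The problem whether $\Val(\V)$ intersects a given semialgebraic set $R$ reduces to reachability; and (ii)~the set $\Val(\V)$ is semialgebraic, and a formula for it can be computed from $\V$.
\end{thm}
\begin{proof}
(i) Call a frame $G$ \emph{good} if $\Val(G)$ intersects $R$. For a good frame let $g(G)=N(G,M)$, with $M$ from Lemma~\ref{lem:val}. For the other frames let $g(G)=0$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\Val(\V)$ intersects $R$ iff some good frame $G$ of height at most $H_d$ has a $g(G)$-witness. The number $H_d$ is obtained by iterating a primitive recursive function $d$ times, so these frames can be listed in primitive recursive time. By Lemma~\ref{lem:witness}, each of them gives one reachability instance.

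(ii) Call a frame \emph{live} if it has an $N$-witness for every $N$. This holds iff the language of Lemma~\ref{lem:witness} is infinite, which is decidable by (K2). For a live frame let $g(G)=0$. Otherwise let $g(G)$ be the least $N$ for which there is no $N$-witness; we find it by (K1). Now every frame that has a $g(G)$-witness is live. By Lemmas~\ref{lem:complete} and~\ref{lem:sound},
\[
\Val(\V)=\bigcup\{\Val(G)\mid G\text{ is a live frame of height at most }H_d\}.
\]
This is a computable finite union, and Lemma~\ref{lem:val} completes the proof.\pfbox
\end{proof}

\section{The Complexity of Resource Expression Problems}\label{sec:main}
In this section we solve the decision problems, and we do so relative to a system. A \emph{system} $\Sys$ is a VASS with goals and without ratios, whose transitions read letters of $\Sigma$ or are silent. Its set of behaviors $L(\Sys)$ consists of the infinite words read by its fair runs. The problems of Section~\ref{sec:defs} are the case $L(\Sys)=\Sigma^\omega$.

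The weakly fair behaviors of a labeled Petri net form a finite union of sets $L(\Sys)$. Indeed, a run is weakly fair if every transition is infinitely often fired or disabled. One of finitely many reasons then recurs for each transition: either it is fired, or a certain place holds exactly $j$ tokens, where $j$ is too small. Each reason is a goal; for the second we add a silent detour that removes $j$ tokens and returns them.

The key step is to describe the joint values of finitely many atoms.

\begin{thm}\label{thm:joint}
Given a system $\Sys$, level atoms $\alpha=(\alpha_1,\dots,\alpha_m)$, uncapped ratio atoms $\beta=(\beta_1,\dots,\beta_k)$ and a Presburger set $P\subseteq\ZZ^m$, let $L_P=\{w\in L(\Sys)\mid\alpha(w)\in P\}$. Then:
\begin{enumerate}
\item[(i)] The problem whether $\beta(L_P)$ intersects a given semialgebraic set reduces to reachability.
\item[(ii)] The set $\beta(L_P)$ is semialgebraic and computable.
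\item[(iii)] For a Presburger function $u:P\to\N$, the supremum of $u(\alpha(w))$ over $w\in L_P$ is computable.
\end{enumerate}
\end{thm}

Informally, a VASS guesses the vector $\alpha(w)$ and verifies it while it reads $w$. For example, $\Total(A)(w)$ equals an integer $v$ iff $v-s_n$ is eventually nonnegative and is infinitely often $0$. An infinite backlog is verified by an auxiliary ratio. We then apply Theorem~\ref{thm:vass}.

An expression may add level atoms to ratio atoms, whereas Theorem~\ref{thm:joint} constrains them separately. The caps allow us to separate them.

\begin{lem}\label{lem:normal}
Let $E$ be a resource expression, let $\alpha$ be its $m$ level atoms, and let $\beta$ be its $k$ ratio atoms with the caps removed. In primitive recursive time one can compute an integer $D$, a Presburger function $u:\ZZ^m\to\ZZ$, a finite partition of $\ZZ^m$ into Presburger sets $P_j$, and semialgebraic functions $\varphi_j:\RR^k\to[-D,D]$, such that
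\[
E(w)=u(\alpha(w))+\varphi_j(\beta(w))\qquad\text{whenever }\alpha(w)\in P_j .
\]
\end{lem}

\begin{lem}\label{lem:sup}
Given a system $\Sys$, a resource expression $E$ and a rational $\nu$: (i)~the problem whether some $w\in L(\Sys)$ has $E(w)\ge\nu$ reduces to reachability, and likewise for $E(w)>\nu$; and (ii)~the supremum of $E$ on $L(\Sys)$ is infinite or algebraic, and it is computable.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:normal}, and we write $u$ for $u(\alpha(w))$.

(i) We have $E(w)\ge\nu$ iff either $u>\nu+D$, or there are an index $j$ and an integer $z$ with $|z-\nu|\le D$ such that $\alpha(w)\in P_j$, $u=z$ and $\varphi_j(\beta(w))\ge\nu-z$. This is a finite disjunction of instances of Theorem~\ref{thm:joint}(i). The strict case is the same.

(ii) If some behavior has $u=+\infty$, then the supremum is $+\infty$. Otherwise, if no behavior has a finite $u$, it is $-\infty$. Both cases are recognized by Theorem~\ref{thm:joint}(i). In the remaining case we search for an integer $z_0$ that $u$ attains. We then compute the supremum $z^*$ of $u$ by applying Theorem~\ref{thm:joint}(iii) to $u-z_0$ on the set where $z_0\le u<\infty$. If $z^*$ is infinite, so is the supremum of $E$. If it is finite, only behaviors with $z^*-2D\le u\le z^*$ matter. For every integer $z$ in this range and every $j$, the values of $E$ on the behaviors with $u=z$ and $\alpha(w)\in P_j$ form a computable semialgebraic set, by Theorem~\ref{thm:joint}(ii). The supremum of the union of these sets is a computable algebraic number.\pfbox
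\end{proof}

The upper bounds follow. Emptiness is Lemma~\ref{lem:sup}(i). Universality fails iff $-E>-\nu$ on some word, inclusion fails iff $E_1-E_2>0$ on some word, and equivalence consists of two inclusions. The distance is the supremum of $\max(E_1-E_2,E_2-E_1)$. The matching lower bounds come from a direct encoding of VASS reachability, and they hold already for expressions over $\Peak$ atoms (Lemma~\ref{lem:lower} in the appendix). We have thus reached our main result.

\begin{thm}\label{thm:main}
Emptiness, universality, inclusion and equivalence of resource expressions are Ackermann-complete. The distance between two resource expressions is infinite or algebraic, and it is computable. The same holds when the words range over the behaviors of a given system, or over the weakly fair behaviors of a given Petri net.
\end{thm}

\section{The Borders of the Class}\label{sec:border}
The high complexity in Theorem~\ref{thm:main} is caused by the level atoms. Without them there are no counters, and a frame is just a strongly connected part of the product automaton. As in~\cite{Vel12}, it is then enough to guess polynomially many cycles. The linear program of~\cite{Vel12} is replaced by a sentence over the reals with three quantifier blocks.

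\begin{thm}\label{thm:pspace}
Emptiness, universality, inclusion and equivalence of ratio expressions are PSPACE-complete.
\end{thm}

Uncapped ratios are harmless in Theorems~\ref{thm:joint} and~\ref{thm:pspace}, because there they are never compared with a level atom. The next theorem shows that the caps in resource expressions cannot be dropped. It also excludes two other natural atoms.

\begin{thm}\label{thm:undec}
Emptiness is undecidable for resource expressions extended with any one of the following kinds of atoms: (a)~uncapped ratios; (b)~the peak average $\sup_{n\ge1}s_n/n$; (c)~the supremum of $s_n$ over the positions $n$ at which the automaton is in a marked state.
\end{thm}

\section{Conclusion and Future Work}
Long-run averages, capped ratios, energy, total payoff and backlog generate a robust class whose decision problems have the same complexity as Petri net reachability. Our algorithm for the distance uses the finiteness test (K2), and we have not bounded its running time. Other directions are the complexity of the fragment whose only level atoms are total payoffs, and the extension of Theorem~\ref{thm:vass} to systems with a stack.

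\begin{thebibliography}{99}
\bibitem{ADMW09} R.~Alur, A.~Degorre, O.~Maler, and G.~Weiss. On omega-languages defined by mean-payoff conditions. In \emph{FoSSaCS}, 2009.
\bibitem{BGHJ09} R.~Bloem, K.~Greimel, T.~A. Henzinger, and B.~Jobstmann. Synthesizing robust systems. In \emph{FMCAD}, 2009.
\bibitem{BCHK14} U.~Boker, K.~Chatterjee, T.~A. Henzinger, and O.~Kupferman. Temporal specifications with accumulative values. \emph{ACM Trans. Comput. Log.}, 15(4), 2014.
\bibitem{BH14} U.~Boker and T.~A. Henzinger. Exact and approximate determinization of discounted-sum automata. \emph{Log. Methods Comput. Sci.}, 10(1), 2014.
\bibitem{BHRR19} V.~Bruy\`ere, Q.~Hautem, M.~Randour, and J.-F. Raskin. Energy mean-payoff games. In \emph{CONCUR}, 2019.
\bibitem{CDEHR10} K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A. Henzinger, and P.~Rannou. Mean-payoff automaton expressions. In \emph{CONCUR}, 2010.
\bibitem{CDH10} K.~Chatterjee, L.~Doyen, and T.~A. Henzinger. Quantitative languages. \emph{ACM Trans. Comput. Log.}, 11(4), 2010.
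\bibitem{CDRR15} K.~Chatterjee, L.~Doyen, M.~Randour, and J.-F. Raskin. Looking at mean-payoff and total-payoff through windows. \emph{Inf. Comput.}, 242, 2015.
\bibitem{CHZ18} W.~Czerwi\'nski, P.~Hofman, and G.~Zetzsche. Unboundedness problems for languages of vector addition systems. In \emph{ICALP}, 2018.
\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.
\bibitem{FMR17} E.~Filiot, N.~Mazzocchi, and J.-F. Raskin. Decidable weighted expressions with Presburger combinators. In \emph{FCT}, 2017.
\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16(2), 1966.
\bibitem{Haa18} C.~Haase. A survival guide to Presburger arithmetic. \emph{ACM SIGLOG News}, 5(3), 2018.
\bibitem{HJ94} D.~Hauschildt and M.~Jantzen. Petri net algorithms in the theory of matrix grammars. \emph{Acta Informatica}, 31, 1994.
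\bibitem{Jan90} P.~Jan\v{c}ar. Decidability of a temporal logic problem for Petri nets. \emph{Theor. Comput. Sci.}, 74(1):71--93, 1990.
\bibitem{Kos82} S.~R. Kosaraju. Decidability of reachability in vector addition systems. In \emph{STOC}, 1982.
\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.
\bibitem{Ler22} J.~Leroux. Compiling Petri net mutual reachability in Presburger. arXiv:2210.09931, 2022.
\bibitem{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In \emph{LICS}, 2019.
\bibitem{Mat93} Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Rac78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.}, 6, 1978.
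\bibitem{Ren92} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, I--III. \emph{J. Symb. Comput.}, 13(3), 1992.
\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.
\bibitem{Vel12} Y.~Velner. The complexity of mean-payoff automaton expression. In \emph{ICALP}, 2012.
\bibitem{Vel15} Y.~Velner. Robust multidimensional mean-payoff games are undecidable. In \emph{FoSSaCS}, 2015.
\end{thebibliography}

\newpage
\appendix
\section*{Appendix}
\section{Proofs for Section~\ref{sec:vass}}

\subsection{Proof of Lemma~\ref{lem:witness}}
The new VASS reads $\sigma^N$ and stores $N$ in a counter. It then silently simulates the runs of a witness, one after the other, each on its own copy of the $d$ counters. For the run of a goal, it guesses the first configuration and keeps a second copy of it. It follows $G$ in its finite control. It also keeps a further copy of the counters of $Z$, which it stops updating after a guessed step that uses a transition of $F$. The vertices of all endpoints are guessed and kept in the finite control.

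It remains to check that the endpoints project to their vertices, that they are $N$-high, that their classes agree, and that the stopped copies are $0$. These conditions form a system of linear equations in the final counter values and in additional unknowns from $\N$. We write each equation with nonnegative coefficients on both sides, and give each side a fresh counter. Loops transfer the stored values to these counters, with the proper coefficients, and further steps add the constants and the unknowns. Finally, the two sides of each equation are decremented together. All counters can end at $0$ iff the system is satisfied.\pfbox

\subsection{Proof of Lemma~\ref{lem:rackoff}}
Let $n$ be the number of vertices of $G$. Put $B_0=N$ and $\ell_0=0$, and for $j\ge1$ put
\[
B_j=N+W\ell_{j-1},\qquad \ell_j=nB_j^{\,j}+\ell_{j-1}.
\]
Both sequences are nondecreasing, and we let $B(G,N)=B_d$.

We prove the following claim by induction on $j$. Let $I$ be a set of $j$ free counters, and fix a vertex and initial values for the counters of $I$. Suppose that a path of $G$ from this vertex keeps these counters nonnegative, and that each of them is at least $B_j$ somewhere on it. Then some path of length at most $\ell_j$ from the same vertex keeps them nonnegative and ends with all of them at least $N$.

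For $j=0$ take the empty path. For $j\ge1$, consider the first position at which some $c\in I$ is at least $B_j$. At all earlier positions the counters of $I$ are below $B_j$. By cutting out segments between positions that have the same vertex and the same values on $I$, we shorten the prefix to at most $nB_j^{\,j}$ steps, without changing its last vertex or its last values on $I$. Every counter of $I\setminus\{c\}$ is at least $B_j\ge B_{j-1}$ somewhere on the suffix. By induction, we can replace the suffix by a path of length at most $\ell_{j-1}$ that is as required for $I\setminus\{c\}$. Along this path, $c$ stays at least $B_j-W\ell_{j-1}=N$. This proves the claim.

Taking for $I$ the set of all free counters gives the first statement of the lemma. The second follows by reversing the edges of $G$ and negating their effects.\pfbox

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:joint}}
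We split $P$ according to which coordinates are $+\infty$, $-\infty$ or finite, and treat each part separately. We discard the vectors that give a negative value to a $\Peak$ or $\Backlog$ atom. For one part we build a VASS $\V$ with ratios and goals. It is the product of $\Sys$ with one \emph{checker} for every atom. The components synchronize on letters and interleave their silent steps, and each keeps its own goals and ratios. An additional goal requires that infinitely many letters are read.

\Heading{Signed counters.}
A \emph{signed counter} is a pair $(c^+,c^-)$ of counters that represents $c^+-c^-$. Positive amounts are added to $c^+$, the absolute values of negative amounts are added to $c^-$, and a silent step decrements both. We need three kinds of conditions.
\begin{itemize}
\item \emph{The counter is $0$ infinitely often.} This is a goal with $Z=\{c^+,c^-\}$.
\item \emph{The counter is nonnegative from now on.} We \emph{lock} it: from now on all updates are applied to $c^+$, the counter $c^-$ is never changed, and a goal requires $c^-=0$.
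\item \emph{Certain transitions are used infinitely often.} This is a goal with $Z=\emptyset$. In this way we also force every guessed moment below to occur.
\end{itemize}
In a silent initial phase, $\V$ generates the finite coordinates of a vector of $P$ in signed counters, with as many copies as needed. By (K3) this takes a finite choice followed by loops.

\Heading{Checkers for level atoms.}
Each checker follows its automaton in the finite control. Below, $v$ denotes the guessed value when it is finite.

\emph{$\Peak=v$.} One counter holds $v-s_n$ and is locked from the start. A second counter holds $v-s_n$ until a guessed moment, then keeps its value, and must be $0$ infinitely often. This is possible iff $s_n\le v$ for all $n$ and $s_n=v$ for some $n$.

\emph{$\Total=v$.} A counter holds $v-s_n$. It is locked at a guessed moment and must be $0$ infinitely often. Since the sums are integers, this is possible iff $\limsup s_n=v$.

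\emph{$\Peak=+\infty$ or $\Total=+\infty$.} Both mean that $s_n$ is unbounded above. The checker has a silent step called a \emph{tick}, which must be used infinitely often. A counter holds $s_n$ minus the number of ticks, and it must be $0$ infinitely often. This forces $s_n$ to be unbounded above. Conversely, if $s_n$ is unbounded above, the checker ticks until the counter is $0$ whenever $s_n$ reaches a new maximum.

\emph{$\Total=-\infty$.} The checker guesses $c\in\N$. A locked counter holds $c-s_n$ minus the number of ticks, and again there must be infinitely many ticks. This forces $s_n\to-\infty$. Conversely, if $s_n\to-\infty$, take $c=\max_ns_n$, and make the $t$-th tick only after $c-s_n$ has become permanently at least $t$.

\emph{$\Backlog=v$.} Two locked counters $z$ and $\bar z$ start at $0$ and $v$. On a weight $x\ge0$ the checker moves $x$ units from $\bar z$ to $z$. On a weight $x<0$ it moves any number of units, up to $|x|$, from $z$ to $\bar z$; for $x=-\infty$ it does so by a silent loop before the next letter. By induction $y_n\le z\le v$ after the $n$-th letter. Conversely, if $y_n\le v$ for all $n$, the checker can have $z=y_n$ just before each next letter. So these two counters verify that $\Backlog\le v$. A third counter starts at $v$, subtracts the weights of one guessed finite factor without $-\infty$, then keeps its value, and must be $0$ infinitely often. It verifies that some factor has sum $v$.

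\emph{$\Backlog=+\infty$.} The checker guesses disjoint nonempty finite factors without $-\infty$, and it has an auxiliary ratio. The numerator is minus the sum of the weights inside the factors, and the denominator counts the factors that have begun. We require the value of this ratio to be $-\infty$. If the backlog is some $v<\infty$, then the ratio is always at least $-v$. If the backlog is infinite, then there are factors of arbitrarily large sum beyond every position. We can then choose the $t$-th factor with sum at least $t$, and the lower limit of the ratio is $-\infty$.

\Heading{Checkers for ratio atoms.}
The checker for $\beta_i$ has one ratio, and it guesses whether the denominator diverges. If so, it uses the weights of the automaton. If not, it uses the weight $(0,0)$ until a guessed moment. After that moment it permits only transitions whose original denominator is $0$, and gives them the weight $(0,1)$. A run can be fair only if the guess is right, and then the value is $\beta_i(w)$.

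\Heading{The three statements.}
By construction, $\beta(L_P)$ is obtained from $\Val(\V)$ by keeping the vectors whose auxiliary coordinates are $-\infty$ and then deleting these coordinates. The construction takes primitive recursive time, so (i) and (ii) follow from Theorem~\ref{thm:vass}.

For (iii), the initial phase also puts the number $n=u(\alpha(w))$ in a new counter $z$. We add a component with counters $z$ and $z'$, two modes, one ratio, and only silent steps. In the first mode a step moves a unit from $z$ to $z'$, and in the second a step moves a unit back. These steps have weight $(1,0)$, and a change of mode has weight $(0,1)$. After $t$ changes at most $n(t+1)$ units have been moved, so the value of the ratio is at most $n$. It equals $n$ if all units are moved between any two changes. Hence the required supremum is the supremum of the new coordinate over the vectors of $\Val(\V)$ whose auxiliary coordinates are $-\infty$. It is computable by Theorem~\ref{thm:vass}(ii).\pfbox

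\subsection{Proof of Lemma~\ref{lem:normal}}
We use induction on $E$. For a level atom, $u$ is a coordinate and $\varphi=0$. For a capped ratio, $u=0$ and $\varphi$ is the capped coordinate. For $-E$ we negate $u$ and all $\varphi_j$.

For a binary operation we take the common refinement of the two partitions. On one of its parts let the arguments be $u'+\varphi'$ and $u''+\varphi''$, with bounds $D'$ and $D''$, and put $D=D'+D''$. For $\SUM$ we take $u=u'+u''$ and $\varphi=\varphi'+\varphi''$, except on the Presburger subset where $u'$ and $u''$ are opposite infinities. There we take $u=0$ and $\varphi=0$.

For $\max$ we split the part further. Where $u'\ge u''+D$ we take $u'$ and $\varphi'$. Where this fails and $u''\ge u'+D$, we take $u''$ and $\varphi''$. On the rest, $u'$ and $u''$ are finite and $z=u''-u'$ satisfies $|z|<D$. For each such $z$ we take $u=u'$ and $\varphi=\max(\varphi',z+\varphi'')$. Then $-D'\le\varphi\le D+D''$, so $2D$ is a bound for the new functions. The case of $\min$ is dual. Each step takes primitive recursive time.\pfbox

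\subsection{Lower bounds}
Integer constants are expressions over $\Peak$ atoms. A finite conjunction of inequalities $E_i\le E_i'$ holds iff $\min_i(E_i'-E_i)\ge0$. We may therefore describe an instance of emptiness by a list of equations and inequalities between expressions.

\begin{lem}\label{lem:lower}
The four decision problems are Ackermann-hard for expressions whose atoms are all $\Peak$ atoms.
\end{lem}
\begin{proof}
By (K1) it is Ackermann-hard to decide whether a VASS has a run from its initial configuration to a given state with all counters $0$. Let the alphabet consist of the transitions and a letter $\#$. The automaton $A_0$ gives weight $1$ to the first $\#$ if the preceding letters form a path from the initial to the given state. All its other weights are $0$. For a counter $c$, the automaton $A_c$ gives weight $-2\Delta(t)_c$ to every letter $t$ before the first $\#$, weight $1$ to this $\#$, and weight $0$ afterwards.

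Consider a word with $\Peak(A_0)=1$. If its path makes $c$ negative, then $\Peak(A_c)\ge2$. Otherwise $\Peak(A_c)=\max(0,1-2x)$, where $x$ is the final value of $c$. So the required run exists iff all these atoms equal $1$ on some word. This is an instance $E\ge0$ of emptiness.

The values of $E$ are integers or infinite. Hence the run does not exist iff $-E\ge1$ on all words. This is an instance of universality and of inclusion, and it holds iff $\min(-E,1)$ is equivalent to $1$.\pfbox
\end{proof}

\section{Proofs for Section~\ref{sec:border}}

\subsection{Proof of Theorem~\ref{thm:pspace}}
The problems are PSPACE-hard already for mean-payoff expressions~\cite{Vel12}. As in Section~\ref{sec:main}, for membership it suffices to decide whether $E(w)\ge\nu$, or $E(w)>\nu$, for some $w$. Let $E$ have $k$ atoms. We guess the set $I$ of the atoms whose denominators diverge on $w$; the other atoms have value $0$. Call a transition of the product of the $k$ automata \emph{quiet} if its denominators outside $I$ are all $0$.

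Regard the product as a VASS with no counters, with the ratios in $I$, and with one goal that every step meets. Its frames are its strongly connected subgraphs with an edge, and a frame has an $N$-witness iff it is reachable. For every $M$, the cone $K_M(G)$ is generated by the simple cycles of $G$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, a vector $r$ gives the values of the atoms in $I$, on a word for which the guess is right, iff $r\in\Val_1(G)$ for a reachable frame $G$ of quiet transitions. The goal may be ignored: it is served by any circulation that serves an index, and by $0$ if $I$ is empty.

Whether $f$ serves an index $i$ depends only on the at most $2k$ numbers $a_j(f)$ and $b_j(f)$. By Carath\'eodory's theorem, if some $f$ serves $i$, then so does a nonnegative combination of at most $2k$ simple cycles. There are finitely many choices of these cycles. One choice therefore works for $\epsilon=1/n$ for infinitely many $n$, and hence for every $\epsilon>0$. So at most $2k^2$ cycles suffice for all the indices.

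The algorithm guesses a nonempty list of at most $2k^2$ nonempty closed walks of quiet transitions, each no longer than the number of states of the product. It guesses them letter by letter, and stores only their first states and their total weights. In the same way it checks that these states are reachable from the initial state, and from one another by quiet transitions. This takes polynomial space. The walks then lie in one reachable frame of quiet transitions.

It remains to decide the following sentence: there is a vector $r$ at which $E$ satisfies the threshold, such that for every $\epsilon>0$ there are nonnegative combinations of the guessed walks that serve the indices in $I$. We guess which atoms have the values $+\infty$ and $-\infty$, and we introduce an existential variable for the value of every finite subexpression. The sentence then has polynomial size, bounded degree and three quantifier blocks. By (K3) it is decidable in PSPACE, and Savitch's theorem removes the guesses.\pfbox

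\subsection{Proof of Theorem~\ref{thm:undec}}
It is undecidable whether a system of equations of the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$ has a solution in positive integers $x_1,\dots,x_n$~\cite{Mat93}. We reduce this problem in cases (a) and (b).

(a) The letters are $\sigma_0,\dots,\sigma_n$ and $\#$. Let $X_i$ be the $\Peak$ atom that counts the letters $\sigma_i$ before the first $\#$. Let $\underline R_{i,j}$ and $\overline R_{i,j}$ be the expressions for the lower and the upper limit of the number of letters $\sigma_i$ divided by the number of letters $\sigma_j$. We require that $\#$ occurs, that $\underline R_{i,0}=\overline R_{i,0}=X_i\ge1$ for $i=1,\dots,n$, and that the $X_i$ satisfy the linear equations. For every equation $x_ix_j=x_l$ we also require $\underline R_{l,j}=X_i$.

The first requirements imply that $\underline R_{l,j}=X_l/X_j$. So on a word that satisfies all the requirements, the $X_i$ solve the system. Conversely, a solution gives the word $\sigma_1^{x_1}\cdots\sigma_n^{x_n}\#(\sigma_0\sigma_1^{x_1}\cdots\sigma_n^{x_n})^\omega$.

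(b) The letters are the subsets of $\{1,\dots,n\}$. We require that every $i$ occurs in some letter, and let $x_i$ be the position of its first occurrence. This number is the value of a $\Peak$ atom, so linear equations can be expressed. An automaton whose only nonzero weight is a $1$ at position $x_i$ has peak average $1/x_i$. Delaying this weight by one step gives $1/(x_i+1)$. The equation $1/x_i-1/(x_i+1)=1/x_j$ says that $x_j=t(x_i)$, where $t(x)=x(x+1)$. Since $t(x+y)=t(x)+t(y)+2xy$, multiplication can be expressed with auxiliary variables.

(c) We reduce from the halting problem for two-counter machines~\cite{Min67}, and assume that a machine empties its counters before it halts. We apply the construction of Lemma~\ref{lem:lower}, treating the zero tests as transitions with effect $0$. For each counter we add an automaton that accumulates the effects on this counter before the first $\#$. It is in a marked state at the start and right after every zero test of the counter. We require the new atom to be at most $0$. Since the counter is nonnegative, this says that all its zero tests are correct.\pfbox

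\end{document}
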